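\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cl}[thm]{Claim}
\newtheorem*{rem*}{Remark}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Outerplanar Graphs Have Polynomial\\ Geometric Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the geometric Ramsey number of every outerplanar graph on $n$ vertices is at most $n^{C}$ for an absolute constant $C$. The proof works for any fixed number of colours. For points in convex position we obtain the bound $n^{4.29}$, and we show that some outerplanar graphs need $\Omega(n^{2.62})$ points. For ladders and pathwidth-$2$ outerplanar triangulations, the convex geometric Ramsey number is $\Theta(n^2)$ and the geometric Ramsey number is $O(n^3)$.
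\end{abstract}

{\bf MSC codes:} 05C55, 52C10, 05C10

{\bf Keywords:} Geometric Ramsey number, Outerplanar graph, Non-crossing ordered graph, Same-type lemma

\section{Introduction and basic definitions}

Throughout, $P$ is a finite set of points in the plane with no three on a line, and $K_P$ is the drawing of the complete graph on $P$ with straight edges. Following K\'arolyi, Pach and T\'oth~\cite{KPT}, the \emph{geometric Ramsey number} $R_g(G)$ is the least $N$ such that, whenever $|P|=N$, every $2$-colouring of the edges of $K_P$ has a monochromatic non-crossing copy of $G$. Allowing only sets $P$ in convex position gives the \emph{convex geometric Ramsey number} $R_c(G)\le R_g(G)$. Both numbers are finite exactly when $G$ is outerplanar.

An \emph{ordered graph} has linearly ordered vertices, and its ordered copies must respect this order. The \emph{ordered Ramsey number} $R_o(G,H)$ is the least $N$ such that every red--blue colouring of the pairs of $[N]=\{1,\dots,N\}$ has a red ordered copy of $G$ or a blue ordered copy of $H$.

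Cibulka, Gao, Kr\v{c}\'al, Valla and Valtr~\cite{CGKVV} record as an open problem whether $R_g(G)$ is bounded by one polynomial in $n=|V(G)|$ for all outerplanar graphs $G$. They proved $R_c(G)=O(n^3)$ and $R_g(G)=O(n^{10})$ for ladders, and $R_c(G)\le 20n^7$ and $R_g(G)=O(n^{22})$ for pathwidth-$2$ outerplanar triangulations. Gao~\cite{Gao} proved $R_g(G)=O(n^3)$ for caterpillars and noted that the problem was open even for trees.

Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} showed that the convex version of the problem is equivalent to estimating the ordered Ramsey numbers of non-crossing ordered graphs. A theorem of Conlon, Fox, Lee and Sudakov~\cite{CFLS} on degenerate ordered graphs gives $R_c(G)\le n^{O(\log n)}$. The recent bound of Gishboliner and Li~\cite{GL} for ordered forests is also quasi-polynomial in the worst case. The best earlier lower bound that we know of is quadratic. It comes from the cycles, for which
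\begin{equation}\label{e:cycle}
R_c(C_n)=R_g(C_n)=2(n-1)(n-2)+2
\end{equation}
by~\cite{KPTV,BCKK}. See~\cite{Balko} for a survey of ordered Ramsey numbers.

We work with two descriptions of outerplanar triangulations.

\begin{defn}
A \emph{rooted triangulation} $G$ of \emph{size} $\|G\|=m$ is an ordered graph on $m+1$ vertices of the following form. If $m=1$, it is an edge. If $m\ge2$, it is obtained from two rooted triangulations, its left and right \emph{child}, by identifying the last vertex of the left child with the first vertex of the right child and joining the two extreme vertices. The identified vertex is the \emph{apex}. In both cases the edge between the first and the last vertex is the \emph{root}.
\end{defn}

\begin{defn}
A \emph{strip} is built in $k\ge0$ \emph{steps} from an edge $e_0$ with one end on \emph{rail} $\sA$ and the other on rail $\sB$. Step $i$ chooses an end $v$ of $e_{i-1}=vx$, puts a new vertex $v'$ on the rail of $v$, and adds the \emph{rail edge} $vv'$ and the edge $e_i=v'x$. The edges $e_0,\dots,e_k$ are the \emph{rungs}. In a \emph{decorated strip}, each rail edge is identified with the root of a rooted triangulation, called a \emph{piece}.
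\end{defn}

Every outerplanar graph on $m+1$ vertices is a subgraph of a rooted triangulation of size $m$, and every non-crossing ordered graph on $m+1$ vertices is an ordered subgraph of one. By the characterisation in~\cite[Section~3]{CGKVV}, every pathwidth-$2$ outerplanar triangulation is a strip. A ladder is a spanning subgraph of a strip.

Our main result, Theorem~\ref{t:main}, solves the problem above: $R_g(G)\le n^C$ for every outerplanar graph $G$ on $n$ vertices. We begin in Section~\ref{s:strips} with strips, for which we prove $R_c(G)\le(2+\sqrt2)n^2$ and $R_g(G)\le 24n^3$. The first bound is tight up to the constant factor. Section~\ref{s:all} treats all outerplanar graphs. In convex position we prove the upper bound $n^{4.29}$ and, for suitable graphs, the lower bound $\Omega(n^{2.62})$, so no general quadratic bound exists. We then deduce the main theorem from a lemma that is proved in Section~\ref{s:key}.

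We use the following notation. Each edge $e$ of a rooted triangulation $G$ is the root of the rooted triangulation $G[e]$ induced by the ends of $e$ and the vertices between them. A \emph{descent} in $G$ is a sequence of edges $e_k,\dots,e_0$ such that $e_k$ is the root, $G[e_{i-1}]$ is a child of $G[e_i]$ for every $i\in[k]$, and $\|G[e_0]\|=1$. Let $G_i$ be the other child of $G[e_i]$. Then $G$ is a decorated strip with rungs $e_0,\dots,e_k$ and pieces $G_1,\dots,G_k$, and $\sum_i\|G_i\|=\|G\|-1$. As in the heavy path decomposition of trees~\cite{ST}, the descent is \emph{heavy} if $\|G_i\|\le\|G[e_{i-1}]\|$ for every $i$.

A line \emph{separates} two subgraphs of $K_P$ if they lie in opposite closed half-planes. In that case no edge of one crosses an edge of the other.

\section{Pathwidth-2 outerplanar triangulations}\label{s:strips}

\subsection{Convex position}

\begin{thm}\label{t:stripconvex}
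Every pathwidth-$2$ outerplanar triangulation $G$ on $n\ge3$ vertices satisfies
\[
2(n-1)(n-2)+2\le R_c(G)\le(2+\sqrt2)(n-1)(n-2)+2 .
\]
The same bounds hold for the ladder on $n\ge4$ vertices.
\end{thm}

If points in convex position are numbered along their convex hull, every ordered copy of a rooted triangulation $G$ is non-crossing. Hence $R_c(G)\le R_o(G,G)$. Put $r(G,H)=R_o(G,H)-1$ and $\theta=1+1/\sqrt2$.

The next lemma is used again in Section~\ref{s:all}. Its proof charges edges to their ends in the manner of Perles' bound for caterpillars (see~\cite{BKV}) and of the bound for alternating paths in~\cite{BCKK}. Here the charge of a vertex is bounded by smaller Ramsey numbers.

\begin{lem}\label{l:rec}
Let $G$ and $H$ be rooted triangulations. Let $G_1,\dots,G_k$ and $H_1,\dots,H_l$ be the pieces of a descent in $G$ and of a descent in $H$. Then
\[
r(G,H)\le 1+\theta\Big(\sum_{i=1}^k r(G_i,H)+\sum_{j=1}^l r(G,H_j)\Big).
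\]
\end{lem}

\begin{proof}
Let $f$ be the expression in brackets and let $N=r(G,H)$. Colour the pairs of $[N]$ with no red $G$ and no blue $H$. Let $e_k,\dots,e_0$ be the descent in $G$. Label each red edge by the largest $i$ for which it is the root of a red ordered copy of $G[e_i]$. All labels lie in $\{0,\dots,k-1\}$.

Suppose that $G_i$ is the right child of $G[e_i]$. We charge each red edge with label $i-1$ to its left end. Fix $x$, and let $Y$ be the set of all $y>x$ such that $xy$ is red with label $i-1$. Assume that $Y$ contains a red copy of $G_i$, with root $yy'$ where $y<y'$. This copy, the edge $xy'$ and a red copy of $G[e_{i-1}]$ with root $xy$ form a red copy of $G[e_i]$ with root $xy'$. That contradicts the label of $xy'$. Hence $|Y|\le r(G_i,H)$.

If $G_i$ is the left child, we charge the red edges with label $i-1$ to their right ends and get the same bound. We treat the blue edges likewise, using the descent in $H$.

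Thus there are non-negative integers $f_1,f_2$ with $f_1+f_2=f$ such that each vertex is charged at most $f_1$ times as a left end and at most $f_2$ times as a right end. We may assume $N>f$. Then
\[
\binom N2\le\sum_{j=0}^{N-1}\big(\min\{f_1,j\}+\min\{f_2,j\}\big)
=fN-\frac{f+f_1^2+f_2^2}{2}\le f\Big(N-\frac12\Big)-\frac{f^2}{4}.
\]
This rearranges to $(N-\frac12-f)^2\le \frac{f^2}2+\frac14$, so $N\le1+\theta f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stripconvex}]
Root the strip $G$ at its last rung. The rungs form a descent whose $n-2$ pieces are single edges, and $r(K_2,G)=r(G,K_2)=n-1$. Lemma~\ref{l:rec} gives the upper bound. The graphs in the theorem are Hamiltonian, so the lower bound follows from~\eqref{e:cycle}.
\end{proof}

\subsection{General geometric position}

\begin{thm}\label{t:stripgeneral}
Every subgraph $G$ of a pathwidth-$2$ outerplanar triangulation on $n\ge3$ vertices satisfies $R_g(G)\le24n^3$.
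\end{thm}

Rotate the plane so that no vertical line contains two of the vertices and crossing points of $K_P$. Let $\ell$ be a vertical line through none of them. It splits $P$ into a left part $A$ and a right part $B$.

We distinguish four types of copies, which correspond to the four partial orders on segments of Pach and T\"or\H{o}csik~\cite{PT}. A copy of a strip has \emph{type} $(\sigma,\tau)\in\{+,-\}^2$ if
\begin{itemize}
\item rail $\sA$ lies in $A$ and rail $\sB$ lies in $B$;
\item the rungs meet $\ell$ at increasing heights;
\item every step on rail $\sA$ changes the first coordinate with sign $\sigma$, and every step on rail $\sB$ changes it with sign $\tau$.
\end{itemize}

\begin{lem}\label{l:type}
A copy of a strip that has a type is non-crossing.
\end{lem}

\begin{proof}
Let $h\ne\ell$ be a vertical line that misses $P$, say to the left of $\ell$. We show that the edges of the copy meet $h$ in distinct points. Rail $\sA$ is monotone, so the rungs that meet $h$ form an initial or a final segment of the sequence of rungs. Consecutive rungs share an end, so these rungs meet $h$ at increasing heights.

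At most one rail edge meets $h$. Let it be $aa'$, added in the step from the rung $ab$ to the rung $a'b$. If $a$ is to the left of $h$, then $ab$ is the last rung that meets $h$, and $aa'$ passes above it. Otherwise $a'b$ is the first rung that meets $h$, and $aa'$ passes below it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stripgeneral}]
We may assume that $G$ is a strip with $k=n-2$ steps. Let $|A|=|B|=M=12n^3$, and suppose that there is no monochromatic non-crossing $G$. Without loss of generality, at least $M^2/2$ edges between $A$ and $B$ are red. There is no blue $K_n$, because any $n$ points span a non-crossing copy of every outerplanar graph on $n$ vertices~\cite{GMPP}.

For a red edge $e$ between $A$ and $B$ and a type $T$, let $i_T(e)$ be the largest $i$ such that the strip formed by the first $i$ steps of $G$ has a red copy of type $T$ with last rung $e$. By Lemma~\ref{l:type}, $0\le i_T(e)<k$. Say that $T$ \emph{waits for} the rail on which step $i_T(e)+1$ is made.

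For each $e$, either two types $(+,\tau)$ and $(-,\tau')$ both wait for $\sA$, or two types $(\sigma,+)$ and $(\sigma,-)$ both wait for $\sB$. Choose such a pair $T,T'$, and classify $e$ by this pair and by the numbers $i_T(e)$ and $i_{T'}(e)$. There are at most $6k^2$ classes.

Consider a class whose two types wait for $\sA$. Let $ab$ and $a'b$ be edges of this class, where $a'b$ meets $\ell$ higher. The step from $a$ to $a'$ has the sign required by one of the two types, say by $T$. If $aa'$ were red, we could extend a copy of type $T$ by this step and get $i_T(a'b)>i_T(ab)$. So the neighbours of $b$ in the class form a blue clique, and the class has at most $(n-1)M$ edges. The same holds for the classes that wait for $\sB$. Hence $M^2/2\le6k^2(n-1)M$, a contradiction.
\end{proof}

\section{Generalisation to all outerplanar graphs}\label{s:all}

\subsection{Convex position}

\begin{thm}\label{t:convex}
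Let $\gamma=\log_2(3+\sqrt2)<2.143$. All rooted triangulations $G$ and $H$ satisfy
\[
R_o(G,H)\le\big(\|G\|\,\|H\|\big)^{\gamma}+1 .
\]
In particular, $R_c(G)\le n^{4.29}$ for every outerplanar graph $G$ on $n$ vertices.
\end{thm}

\begin{proof}
Take heavy descents in $G$ and $H$. By convexity, $(z+y)^\gamma-z^\gamma\ge(2^\gamma-1)y^\gamma=2\theta y^\gamma$ whenever $z\ge y>0$. Summing along the descent gives $\theta\sum_i\|G_i\|^\gamma\le(\|G\|^\gamma-1)/2$, and similarly for $H$. By Lemma~\ref{l:rec} and induction on $\|G\|+\|H\|$,
\[
r(G,H)\le1+\frac{(\|G\|^\gamma-1)\|H\|^\gamma+\|G\|^\gamma(\|H\|^\gamma-1)}2\le\big(\|G\|\,\|H\|\big)^\gamma. \qedhere
\]
\end{proof}

A different descent shows that the order of magnitude in Theorem~\ref{t:stripconvex} persists for every fixed pathwidth.

\begin{thm}\label{t:pw}
Every outerplanar triangulation $G$ with $n$ vertices and pathwidth at most $k$ satisfies $R_c(G)\le16^{2k+1}n^2$.
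\end{thm}

\begin{proof}
The \emph{Strahler number} $s(G)$ of a rooted triangulation is $0$ if $G$ is an edge. Otherwise it is the larger of the Strahler numbers of the children, increased by one if they are equal. We claim that $r(G,H)\le4^{s(G)+s(H)}\|G\|\,\|H\|$.

This is clear if $s(G)+s(H)=0$. Otherwise put $x=4^{s(G)+s(H)-1}\|G\|\,\|H\|\ge2$. Always descend to a child with the largest Strahler number. Then $s(G_i)<s(G)$ and $s(H_j)<s(H)$ for all pieces. Lemma~\ref{l:rec} and induction give $r(G,H)\le1+2\theta x\le4x$, as claimed.

The edges from the apex of each $G[e]$ to the apexes of its children form a tree in $G$. This tree contains a subdivision of the complete binary tree of height $s(G)-1$, whose pathwidth is $\lceil(s(G)-1)/2\rceil$~\cite{Scheffler}. Hence $s(G)\le2k+1$.
\end{proof}

Without a restriction on the pathwidth, the quadratic bound fails.

\begin{thm}\label{t:lower}
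There are outerplanar graphs $G_n$ on $n$ vertices with $R_c(G_n)=\Omega(n^{2.62})$.
\end{thm}

\begin{proof}
Let $T_0$ be an edge, and let $T_{d+1}$ be the rooted triangulation whose children are both $T_d$. Put $\lambda=2.48$. A pair of integers $x<y$ has \emph{length} $y-x$ and lies in \emph{band} $\lfloor\log_\lambda(y-x)\rfloor$. Colour each pair by the parity of its band.

Fix a colour, and choose $\sigma\in\{-1,0\}$ so that the bands congruent to $\sigma$ modulo $2$ have the other colour. For $i\in\mathbb Z$ put $\ell_i=\lambda^{2i+\sigma}/2$. We show by induction that the root of every ordered copy of $T_d$ in the fixed colour has length at least $\ell_d$. For $d=0$ the length is even at least $1\ge\sum_{i\le0}\ell_i$.

Consider a copy of $T_{d+1}$. Its root has length at least $2\ell_d=\lambda^{2d+\sigma}$. By the choice of $\sigma$, its band is therefore at least $2d+\sigma+1$. Always descend to a child with the longest root. Each step at most halves the length, so it lowers the band by at most one. The colour stays the same, so in fact the band does not change. The descent thus ends in an edge of length at least $\lambda^{2d+\sigma+1}$, and its pieces are copies of $T_d,\dots,T_0$. Hence the root of $T_{d+1}$ has length at least
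\[
\lambda^{2d+\sigma+1}+\sum_{i=-\infty}^d\ell_i=\Big(\frac2\lambda+\frac1{\lambda^2-1}\Big)\ell_{d+1}\ge\ell_{d+1}.
\]

Now use this colouring on $\lfloor\lambda^{2d-1}/2\rfloor$ points in convex position, numbered along their convex hull. In a non-crossing copy of $T_{d+1}$, the outer cycle is drawn as a convex polygon. So one of the two children appears in increasing or decreasing order. As $T_d$ is symmetric, this child is an ordered copy of $T_d$, and it cannot be monochromatic. Thus $R_c(T_{d+1})>\lambda^{2d-1}/2$. The theorem follows, because $T_{d+1}$ has $2^{d+1}+1$ vertices and $\lambda^2>2^{2.62}$.
\end{proof}

\subsection{General geometric position}

\begin{thm}\label{t:main}
For every $q\ge2$ there is a constant $C=C(q)$ with the following property. If $n\ge2$, $|P|\ge n^C$ and the edges of $K_P$ are coloured with $q$ colours, then one colour contains a non-crossing copy of every outerplanar graph on $n$ vertices. In particular, $R_g(G)\le n^{C(2)}$ for every such graph $G$.
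\end{thm}

For points $a$ and $b$, we say that a point is \emph{above $ab$} if it lies to the left of the line directed from $a$ to $b$, and \emph{below $ab$} if it lies to the right. We fix an absolute constant $t$ with the following two properties.
\begin{enumerate}
\item[(T1)] Every sequence of $t$ points in general position has a subsequence of six points in which all triples have the same orientation.
\item[(T2)] If $A$ and $B$ are $t$-point subsets of $P$ strictly separated by a line, then there are $a_1,\dots,a_5\in A$ and $b_1,\dots,b_5\in B$ such that $a_j$ is above $a_ib_l$ and $b_j$ is above $a_lb_i$ for all $i<j$ and all $l$.
\end{enumerate}
For large $t$, property (T1) follows from Ramsey's theorem for triples. Property (T2) follows from the theorem of Aronov et al.~\cite{Aronov} that $A$ and $B$ have mutually avoiding subsets of size $\Omega(\sqrt t)$. This means that no line through two points of either subset meets the convex hull of the other.

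Let $R_0$ be the $q$-colour Ramsey number of $K_t$, and put $\kappa=1/(qR_0^t)$. A non-empty set $Y\subseteq P$ is \emph{$c$-rich} if it spans at least $\kappa|Y|^t$ copies of $K_t$ in colour $c$. If $|Y|\ge R_0$, double counting gives at least $\binom{|Y|}t/\binom{R_0}t\ge(|Y|/R_0)^t$ monochromatic copies of $K_t$. So $Y$ is $c$-rich for some $c$.

This colour may change when we pass to a subset. The following notion lets us keep one colour throughout the proof.

\begin{defn}\label{d:cap}
The \emph{$c$-capacity} $\phi_c$ is defined recursively by $\phi_c(\emptyset)=0$ and, for $\emptyset\ne Z\subseteq P$,
\[
\phi_c(Z)=\max\Big(\{1\}\cup\Big\{\min_{\emptyset\ne X\subsetneq Y}\frac{|Y|}{|X|}\,\phi_c(X)\;:\;Y\subseteq Z\text{ is $c$-rich}\Big\}\Big).
\]
\end{defn}

Each $\phi_c$ is monotone under inclusion.

\begin{lem}\label{l:product}
Every $Z\subseteq P$ satisfies $\prod_c\phi_c(Z)\ge|Z|/R_0$.
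\end{lem}

\begin{proof}
We use induction on $|Z|$. The claim is trivial if $|Z|<R_0$. Otherwise $Z$ is $c$-rich for some $c$, so some non-empty $X\subsetneq Z$ satisfies $\phi_c(Z)\ge\phi_c(X)|Z|/|X|$. In every other colour, the capacity of $Z$ is at least that of $X$. Now apply the induction hypothesis to $X$.
\end{proof}

\begin{lem}\label{l:key}
There is a constant $D=D(q)$ with the following property. Let $G$ be a rooted triangulation of size $m$, let $Z\subseteq P$ satisfy $\phi_c(Z)>m^{2D}$, and let $\prec$ be any linear order on $Z$. Then $Z$ spans a non-crossing copy of $G$ in colour $c$ whose $\prec$-smallest point is the first vertex of $G$ and whose $\prec$-largest point is the last vertex of $G$.
\end{lem}

Section~\ref{s:key} contains the proof of this lemma.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose an integer $C$ such that $n^C>R_0n^{2Dq}$ for all $n\ge2$. By Lemma~\ref{l:product}, some colour $c$ satisfies $\phi_c(P)>n^{2D}$. By Lemma~\ref{l:key}, this colour contains a non-crossing copy of every rooted triangulation on $n$ vertices.
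\end{proof}

\begin{rem*}
We do not determine the best exponent. In convex position it lies between $2.62$ and $4.29$. In general position, the constant $C(2)$ given by the proof is very large.
\end{rem*}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}

Let $c$ be red, and write $\phi$ for $\phi_c$ and ``rich'' for ``$c$-rich''. A \emph{core} is a set $Y$ that is rich or a single point, and that satisfies
\begin{equation}\label{e:core}
\phi(X)\ge\frac{|X|}{|Y|}\,\phi(Y)\qquad\text{for all }X\subseteq Y.
\end{equation}
\emph{Every non-empty set $Z$ contains a core of the same capacity.} Indeed, if $\phi(Z)=1$ we take a single point, and otherwise we take a set $Y$ that attains the maximum in Definition~\ref{d:cap}. A core of capacity greater than $1$ is rich.

We will embed $G$ as a decorated strip whose pieces have size at most $m/2$. The strip is halved repeatedly, and each halving may cost only a constant factor. For this we need a geometric selection lemma and an analogue of capacity for pairs of sets.

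Pairwise disjoint non-empty sets $Y_1,\dots,Y_k\subseteq P$ are \emph{homogeneous} if, for all distinct $i,j,l$, all triples in $Y_i\times Y_j\times Y_l$ have the same orientation. The same-type lemma of B\'ar\'any and Valtr~\cite{BV} states that any pairwise disjoint non-empty sets $X_1,\dots,X_k\subseteq P$ have homogeneous subsets $Y_i\subseteq X_i$ with $|Y_i|\ge\zeta|X_i|$, where $\zeta=\zeta(k)>0$. We use a consequence of a standard kind (compare~\cite{FGLNP}).

\begin{lem}\label{l:box}
For all $k$ and $\varepsilon>0$ there is $\delta=\delta(k,\varepsilon)\in(0,1]$ with the following property. Let $X_1,\dots,X_k\subseteq P$ be non-empty, and let $\cF\subseteq X_1\times\dots\times X_k$ consist of at least $\varepsilon\prod_i|X_i|$ tuples, each with distinct entries. Then there are homogeneous sets $Y_i\subseteq X_i$ and a non-empty family $\cF'\subseteq\cF\cap(Y_1\times\dots\times Y_k)$ such that, for every $I\subseteq[k]$, each member of $\cF'$ agrees on $I$ with at least $\delta\prod_{i\notin I}|X_i|$ members of $\cF'$.
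\end{lem}

\begin{proof}
Put $V=\prod_i|X_i|$. Give each point a random index from $[k]$, and let $X_i'$ consist of the points of $X_i$ with index $i$. For some outcome, the box $\prod_iX'_i$ contains at least $\varepsilon k^{-k}V$ members of $\cF$.

By the same-type lemma, a box with disjoint sides has a homogeneous sub-box with at least a $\zeta^k$ fraction of its volume. The rest is a disjoint union of at most $k$ boxes, to which we apply the same lemma again. After $j$ rounds, at most $(k+1)^j$ homogeneous boxes cover all but $(1-\zeta^k)^jV$ tuples of $\prod_iX_i'$. Choose $j$ with $(1-\zeta^k)^j\le\varepsilon k^{-k}/2$. Then one of these boxes contains at least $2^k\delta V$ members of $\cF$, for a suitable $\delta=\delta(k,\varepsilon)$.

Start with these members. As long as some member and some $I$ violate the conclusion, delete all members that agree with this member on $I$. Each $I$ accounts for fewer than $\delta V$ deleted members in total, so a non-empty family remains.
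\end{proof}

When we apply Lemma~\ref{l:box}, we call a set of points \emph{live} if it is contained in a member of $\cF'$. If $U$ is live and disjoint from $Y_i$, its \emph{link} in $Y_i$ is
\[
Y_i(U)=\{y\in Y_i: U\cup\{y\}\text{ is live}\}.
\]
The lemma gives $|Y_i(U)|\ge\delta|X_i|$. If $U$ is also disjoint from $Y_j$, where $j\ne i$, then at least $\delta|X_i||X_j|$ pairs from $Y_i\times Y_j$ extend $U$ to a live set. In our applications, all live sets are red cliques.

We now fix the constants, in this order:
\begin{gather*}
p=\tfrac12\,\delta(6,\kappa),\qquad \varepsilon_0=\kappa^2p^{t^2},\qquad
\delta_0=\delta\Big(10,\frac{\varepsilon_0}{2t^{10}}\Big),\qquad
\eta=\frac1{64}\min\Big\{\frac{\varepsilon_0}{t^2},\delta_0^2\Big\},\\
\rho=4\eta\,2^{-1/\eta},\qquad L_0=\frac4\kappa,\qquad
L=\max\Big\{\frac{L_0^2}{\delta_0},\frac1\rho\Big\}.
\end{gather*}
Finally, let $D$ be an integer with $2^D\ge8L^2p^{-1-1/\eta}$. All of these depend only on $q$.

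For disjoint non-empty sets $X,Y\subseteq P$, let $e(X,Y)$ be the number of red edges between them and let $d(X,Y)=e(X,Y)/(|X||Y|)$. For any two sets, put $\mu(A,B)=\min\{\phi(A),\phi(B)\}$. The \emph{capacity of the pair} $(X,Y)$ is
\[
\psi(X,Y)=\max\big\{(d(A,B)-p)_+^{1/\eta}\,\mu(A,B)\;:\;A\subseteq X\text{ and }B\subseteq Y\text{ are cores}\big\},
\]
where $z_+=\max\{z,0\}$. The use of a high power of the excess density is borrowed from work on the Ramsey numbers of cliques; see Gupta, Ndiaye, Norin and Wei~\cite{GNNW}, who build on~\cite{CGMS}.

A \emph{core pair} is a pair of disjoint cores $A,B$ with $\psi(A,B)=(d(A,B)-p)_+^{1/\eta}\mu(A,B)>1$. Every pair of capacity greater than $1$ contains a core pair of the same capacity. In a core pair we have $d(A,B)>p$ and $\phi(A),\phi(B)\ge\psi(A,B)$, so both $A$ and $B$ are rich.

\begin{cl}\label{c:excess}
Let $A$ and $B$ be cores, not necessarily disjoint. Let $X\subseteq A$ and $Y\subseteq B$ be disjoint and non-empty, with $|X|=\alpha|A|$ and $|Y|=\beta|B|$. Then
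\[
d(X,Y)-p\le\Big(\frac{16\,\psi(X,Y)}{\alpha\beta\,\mu(A,B)}\Big)^{\eta}.
\]
\end{cl}

\begin{proof}
Partition $X$ into cores $X_1,X_2,\dots$ by repeatedly removing a core with the same capacity as the current set. Let $\alpha_i|A|$ be the size of the current set just before $X_i$ is removed. By~\eqref{e:core}, $\phi(X_i)\ge\alpha_i\phi(A)$. Since $\eta\le1/2$,
\[
\sum_i\frac{|X_i|}{|X|}\,\alpha_i^{-\eta}\le\frac1\alpha\int_0^\alpha z^{-\eta}\,dz=\frac{\alpha^{-\eta}}{1-\eta}\le\Big(\frac4\alpha\Big)^\eta .
\]
Define $Y_j$ and $\beta_j$ in the same way. Then $\mu(X_i,Y_j)\ge\alpha_i\beta_j\mu(A,B)$, and the definition of $\psi$ gives
\[
d(X_i,Y_j)-p\le\Big(\frac{\psi(X,Y)}{\alpha_i\beta_j\,\mu(A,B)}\Big)^\eta .
\]
Average these inequalities with weights $|X_i||Y_j|/(|X||Y|)$.
\end{proof}

\begin{cl}\label{c:pair}
Let $(A,B)$ be a core pair.
\begin{enumerate}
\item[(i)] If $X\subseteq A$, $Y\subseteq B$, $|X|\ge\delta_0|A|$ and $|Y|\ge\delta_0|B|$, then $\psi(X,Y)\ge\rho\,\psi(A,B)$.
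\item[(ii)] If $A$ and $B$ are strictly separated by a line, then at least an $\varepsilon_0/(2t^{10})$ fraction of the tuples in $A^5\times B^5$ are red cliques arranged as in (T2).
\end{enumerate}
\end{cl}

\begin{proof}
Put $d=d(A,B)$ and $\xi=d-p\in(0,1]$. Let $X\subseteq A$ and $Y\subseteq B$ be any non-empty sets, of relative sizes $\alpha$ and $\beta$. We have $\psi(X,Y)\le\psi(A,B)=\xi^{1/\eta}\mu(A,B)$. By Claim~\ref{c:excess} and the weighted AM--GM inequality,
\[
\alpha\beta\,(d(X,Y)-p)\le\xi\,(\alpha\beta)^{1-\eta}16^\eta\le\xi\,(\alpha\beta+16\eta).
\]
That is, $e(X,Y)-d|X||Y|\le16\eta\xi|A||B|$. The complement of $X\times Y$ in $A\times B$ is a disjoint union of two boxes, and the three deviations sum to zero. Hence
\begin{equation}\label{e:reg}
\big|e(X,Y)-d|X||Y|\big|\le32\eta\xi|A||B|.
\end{equation}

In (i) we have $\alpha\beta\ge\delta_0^2\ge64\eta$, so $d(X,Y)-p\ge\xi/2$ by~\eqref{e:reg}. Claim~\ref{c:excess} now gives
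\[
\psi(X,Y)\ge(\xi/2)^{1/\eta}\,\frac{\alpha\beta}{16}\,\mu(A,B)\ge\rho\,\psi(A,B).
\]

For (ii), choose $a_1,\dots,a_t\in A$ and $b_1,\dots,b_t\in B$ uniformly and independently. With probability at least $\kappa^2$, each of the two sequences forms a red $K_t$. Multiply the indicator of this event by the $t^2$ indicators of the events that $a_ib_j$ is red, and replace the latter by $d$ one at a time. When all points except $a_i$ and $b_j$ are fixed, the product of the other factors has the form $f(a_i)f'(b_j)$ with $0\le f,f'\le1$. Such functions are convex combinations of indicators of sets. So, by~\eqref{e:reg}, each replacement changes the expectation by at most $32\eta$.

Thus the $2t$ points form a red $K_{2t}$ with probability at least $\kappa^2d^{t^2}-32\eta t^2\ge\varepsilon_0/2$. By (T2), every such outcome contains a tuple of the required kind. Its position in the two sequences can be chosen in at most $t^{10}$ ways, and (ii) follows.
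\end{proof}

We now prove Lemma~\ref{l:key} by induction on $m$. If $m\le2$, it suffices to note that $Z$ contains a rich set and hence a red triangle. So let $m\ge3$. Call a rooted triangulation $H$ \emph{small} if $\|H\|<m$, and put $g(H)=\|H\|^{2D}$. From now on, \emph{copy} means red non-crossing copy. Reversing the order of a rooted triangulation gives another one, so each piece of a decorated strip may be read in either direction.

Let $Y$ be a rich set with a linear order. A point of $Y$ is \emph{central} if it has at least $\kappa|Y|/2$ red neighbours in $Y$ before it and at least $\kappa|Y|/2$ after it. The set $Y$ spans at least $\kappa|Y|^3$ red triangles, and at most $\kappa|Y|^3/2$ of them have a non-central middle point. So there are at least $\kappa|Y|/2$ central points.

The next claim is a version for capacities of the Dilworth-type argument used in~\cite{KPT,KPTV,CGKVV}.

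\begin{cl}\label{c:chain}
Let $Y$ be a rich core with a linear order $\prec$. Let $H_1,\dots,H_k$ be small, where $k\ge0$, and suppose that $\phi(Y)>\frac2\kappa\sum_ig(H_i)$. Then there are central points $z_0\prec\dots\prec z_k$ and, for each $i$, a copy of $H_i$ with first vertex $z_{i-1}$, last vertex $z_i$ and all other vertices in $Y$ between these two.
\end{cl}

\begin{proof}
Let $Z_i$ be the set of central points that can serve as $z_i$ in such a configuration for $H_1,\dots,H_i$. In particular, $Z_0$ consists of all central points. Suppose that $\phi(Z_{i-1}\setminus Z_i)>g(H_i)$. The induction hypothesis gives a copy of $H_i$ in $Z_{i-1}\setminus Z_i$ whose root joins its two extreme points. Its first vertex is in $Z_{i-1}$, so its last vertex is in $Z_i$, a contradiction.

By~\eqref{e:core}, it follows that $|Z_{i-1}\setminus Z_i|\le g(H_i)|Y|/\phi(Y)$. These bounds sum to less than $\kappa|Y|/2\le|Z_0|$, so $Z_k\ne\emptyset$.
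\end{proof}

\begin{cl}\label{c:root}
Let $H$ be small, let $uw$ be a red edge, and let $X$ be a set of common red neighbours of $u$ and $w$ with $\phi(X)>L_0\,g(H)$. Then $H$ has a copy with first vertex $u$, last vertex $w$ and all other vertices in $X$.
\end{cl}

\begin{proof}
We use induction on $\|H\|$, the case of an edge being trivial. By symmetry, assume that the right child $H'$ has size at most $\|H\|/2$. Let $H_1,\dots,H_k$ be the rooted triangulations between consecutive neighbours of the first vertex in the left child. Then $\sum_ig(H_i)\le g(H)$.

Take a core of capacity $\phi(X)$ in $X$. At least half of it lies on one side of the line $uw$. So on this side there is a core $Y\subseteq X$ with $\phi(Y)\ge\phi(X)/2>\frac2\kappa g(H)$. Order $Y$ by a ray that rotates about $u$ towards $w$. Apply Claim~\ref{c:chain} to $H_1,\dots,H_k$, and join $u$ to $z_0,\dots,z_k$.

The red neighbours of $z_k$ that follow it in $Y$ form a set of capacity at least
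\[
\tfrac\kappa2\,\phi(Y)>g(H)\ge4^Dg(H')\ge L_0\,g(H').
\]
By induction, this set yields a copy of $H'$ with root $z_kw$. The copies of $H_1,\dots,H_k,H'$ lie in the consecutive convex angles between the rays from $u$ through $z_0,\dots,z_k,w$, and the edges at $u$ lie on these rays. So there is no crossing.
\end{proof}

A \emph{fan} is a decorated strip that has at least one step and makes all its steps on the same rail. If its first and last rungs are $xy$ and $xy'$, we say that it has \emph{centre} $x$ and goes \emph{from $y$ to $y'$}.

\begin{cl}\label{c:fan}
Let $F$ be a fan with small pieces $H_1,\dots,H_k$, and let $xyy'$ be a red triangle. Let $X$ be a set of common red neighbours of $x$, $y$ and $y'$ inside the convex angle $yxy'$, with $\phi(X)>L_0^2\sum_ig(H_i)$. Then $F$ has a copy with centre $x$ from $y$ to $y'$ whose other vertices lie in $X$.
\end{cl}

\begin{proof}
If $k=1$, apply Claim~\ref{c:root} to the edge $yy'$. Otherwise take a core $Y\subseteq X$ of capacity $\phi(X)$, and order it by a ray that rotates about $x$ from $y$ to $y'$. Claim~\ref{c:chain} gives copies of $H_2,\dots,H_{k-1}$ between central points $z_1\prec\dots\prec z_{k-1}$.

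The red neighbours of $z_1$ that precede it form a set of capacity greater than $L_0\,g(H_1)$. By Claim~\ref{c:root}, they yield a copy of $H_1$ with root $yz_1$. In the same way, the red neighbours of $z_{k-1}$ that follow it yield a copy of $H_k$ with root $z_{k-1}y'$. The $k$ pieces lie in the consecutive angles between the rungs, so there is no crossing.
\end{proof}

The \emph{weight} of a decorated strip with pieces $H_1,\dots,H_k$ is $\sum_i\|H_i\|^2$. If it is at most $W$, then $\sum_ig(H_i)\le W^D$. A \emph{run} is a maximal sequence of consecutive steps on the same rail. A copy of a decorated strip is \emph{clean in $(A,B)$} if
\begin{itemize}
\item all its vertices lie in $A\cup B$, with rail $\sA$ in $A$ and rail $\sB$ in $B$;
\item no vertex is below the first rung or above the last rung, where the rungs are directed from $A$ to $B$.
\end{itemize}

\begin{cl}\label{c:strip}
Let $S$ be a decorated strip with small pieces and weight at most $W$, where $W\ge1$. Let $A$ and $B$ be strictly separated by a line. If $\psi(A,B)>L^2W^D$, then $S$ has a clean copy in $(A,B)$. If $S$ has at most two runs, then $\psi(A,B)>LW^D$ suffices.
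\end{cl}

\begin{proof}
We use induction on the number of steps. We may assume that $(A,B)$ is a core pair. Apply Lemma~\ref{l:box} to the tuples from Claim~\ref{c:pair}(ii). We obtain homogeneous sets $A_1,\dots,A_5\subseteq A$ and $B_1,\dots,B_5\subseteq B$ with the following property.
\begin{enumerate}
\item[$(*)$] Let $a\in A_i$ and $b\in B_j$. The sets $A_{i'}$ with $i'>i$ and $B_{j'}$ with $j'>j$ are above $ab$. The sets $A_{i'}$ with $i'<i$ and $B_{j'}$ with $j'<j$ are below $ab$.
\end{enumerate}
Every link contains at least a $\delta_0$ fraction of $A$ or of $B$. By~\eqref{e:core}, its capacity is at least $\delta_0\psi(A,B)>L_0^2W^D$. This is enough for every use of Claims~\ref{c:root} and~\ref{c:fan} below. The angle condition of Claim~\ref{c:fan} always holds by~$(*)$.

\smallskip
\emph{At most two runs.} By symmetry, let $S$ make $r\ge0$ steps on rail $\sA$ followed by $s\ge0$ steps on rail $\sB$. Choose a live set $U=\{a,a',b,b'\}$ with $a\in A_1$, $a'\in A_3$, $b\in B_1$ and $b'\in B_3$. Start with the rung $a'b$. If $r\ge1$, embed the first $r$ steps as a fan with centre $b$ from $a$ to $a'$, using $A_2(U)$. If $s\ge1$, embed the last $s$ steps as a fan with centre $a'$ from $b$ to $b'$, using $B_2(U)$. By~$(*)$, the line $a'b$ separates the two fans and the resulting copy is clean.

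\smallskip
\emph{At least three runs.} Now $W\ge3$. Take a step such that the steps before it have total weight at most $W/2$, and so do the steps after it. Select the run that contains this step. If that is the first or the last run, select the neighbouring run instead. By symmetry, assume that the selected run is on rail $\sB$. It is preceded and followed by a step on rail $\sA$. So $S$ is the union of five parts:
\begin{itemize}
\item a decorated strip $S_1$ with last rung $ab$;
\item a piece $Q_1$ with root $ax$;
\item a fan $F$ with centre $x$ from $b$ to $b'$, formed by the selected run;
\item a piece $Q_2$ with root $xa'$;
\item a decorated strip $S_2$ with first rung $a'b'$.
\end{itemize}
Each of $S_1$ and $S_2$ has weight at most $W/2$ or has at most one run. By Claim~\ref{c:pair}(i), a link in $A$ and a link in $B$ form a pair of capacity greater than
\[
\rho L^2W^D\ge LW^D\ge L^2(W/2)^D .
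\]
By induction, $S_1$ and $S_2$ therefore have clean copies in every such pair.

We denote the images of $x,a,b,a',b'$ by the same letters. Choose a live point $x\in A_3$. Take a clean copy of $S_1$ in $(A_1(x),B_1(x))$, which determines $a$ and $b$. Then take a clean copy of $S_2$ in $(A_5(x),B_3(x,b))$, which determines $a'$ and $b'$. The sets $\{a,x\}$, $\{x,a'\}$ and $\{x,b,b'\}$ are live. By Claim~\ref{c:root}, we can embed $Q_1$ using $A_2(a,x)$ and $Q_2$ using $A_4(x,a')$. By Claim~\ref{c:fan}, we can embed $F$ using $B_2(x,b,b')$.

We check that the parts do not cross, using $(*)$ and the cleanness of $S_1$ and $S_2$. The line $ab$ separates $S_1$ from the other four parts, and the line $a'b'$ does the same for $S_2$. The line $xb$ separates $Q_1$ from $F$ and $Q_2$. The line $xb'$ separates $F$ from $Q_2$.

Finally, the first rung joins $A_1$ to $B_1$, so all vertices outside $S_1$ are above it. The last rung joins $A_5$ to $B_3$, so all vertices outside $S_2$ are below it. Hence the copy of $S$ is clean.
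\end{proof}

It remains to embed $G$ itself. Reversing both $G$ and $\prec$ if necessary, we may assume that the left child of $G$ is at least as large as the right child. Let $u$ and $w$ be the first and the last vertex of $G$. Take a heavy descent $e_k,\dots,e_0$ that starts into the left child. The graph $G[e_1]$ is a triangle. Since $m\ge3$, we have $k\ge2$, and we may choose $e_0$ so that it avoids $u$.

Let $j$ be the largest index for which $e_j$ avoids $u$, and write $e_j=ab$ with $a$ before $b$. Then $e_{j+1}=ub$ and $j\le k-2$. So $G$ is the union of three parts:
\begin{itemize}
\item the decorated strip $S=G[e_j]$ with last rung $ab$, where $a$ is on rail $\sA$;
\item the piece $Q=G_{j+1}$ with root $ua$;
\item the fan $F$ with centre $u$ from $b$ to $w$, whose pieces are $G_{j+2},\dots,G_k$.
\end{itemize}
Every piece of the descent has size at most $m/2$, and so $\sum_i\|G_i\|^2\le W$ for $W=m^2/2$.

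Take a core $Y\subseteq Z$ with $\phi(Y)>m^{2D}=2^DW^D$. It is rich. By (T1), at least $\kappa|Y|^6$ tuples in $Y^6$ are $\prec$-increasing red cliques in which all triples have the same orientation. Apply Lemma~\ref{l:box} to these tuples to obtain $Y_1,\dots,Y_6$. After reflecting the plane if necessary, all triples in $Y_h\times Y_i\times Y_l$ with $h<i<l$ are counterclockwise.

Choose a live pair $u\in Y_1$, $w\in Y_6$, and put $A=Y_3(u,w)$ and $B=Y_4(u,w)$. Both sets lie on the same side of $uw$, and a line through $u$ strictly separates them. There are at least $\delta(6,\kappa)|Y|^2=2p|Y|^2$ red edges between them. Hence $d(A,B)\ge2p$ and $|A||B|\ge2p|Y|^2$. Claim~\ref{c:excess}, with both cores equal to $Y$, gives
\[
\psi(A,B)\ge\tfrac18\,p^{1+1/\eta}\,\phi(Y)>L^2W^D .
\]
By Claim~\ref{c:strip}, $S$ has a clean copy in $(A,B)$. Let $ab$ be its last rung.

The sets $\{u,a,w\}$ and $\{u,b,w\}$ are live, and their links have capacity at least $2p\,\phi(Y)>L_0^2W^D$. By Claim~\ref{c:root}, we embed $Q$ with root $ua$ using $Y_2(u,a,w)$. The set $Y_5$ lies in the convex angle $buw$, so by Claim~\ref{c:fan} we embed $F$ using $Y_5(u,b,w)$.

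No vertex of $S$ is above $ab$, while $Y_1$, $Y_2$, $Y_5$ and $Y_6$ are above $ab$. So the line $ab$ separates $S$ from $Q$ and $F$. The line $ua$ separates $Q$ from $F$. We have obtained a red non-crossing copy of $G$. Each of its vertices other than $u$ and $w$ forms a live set with $u$ and $w$, and therefore lies between them in the order $\prec$. This proves Lemma~\ref{l:key}. \qed

\begin{thebibliography}{99}
\small

\bibitem{Aronov} B.~Aronov, P.~Erd\H{o}s, W.~Goddard, D.~J.~Kleitman, M.~Klugerman, J.~Pach and L.~J.~Schulman, Crossing families, \emph{Combinatorica} 14 (1994), 127--134.

\bibitem{Balko} M.~Balko, A survey on ordered Ramsey numbers, arXiv:2502.02155.

\bibitem{BCKK} M.~Balko, J.~Cibulka, K.~Kr\'al and J.~Kyn\v{c}l, Ramsey numbers of ordered graphs, \emph{Electron. J. Combin.} 27 (2020), P1.16.

\bibitem{BV} I.~B\'ar\'any and P.~Valtr, A positive fraction Erd\H{o}s--Szekeres theorem, \emph{Discrete Comput. Geom.} 19 (1998), 335--342.

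\bibitem{BKV} P.~Brass, Gy.~K\'arolyi and P.~Valtr, A Tur\'an-type extremal theory of convex geometric graphs, in: \emph{Discrete and Computational Geometry}, Algorithms Combin. 25, Springer, 2003, 275--300.

\bibitem{CGMS} M.~Campos, S.~Griffiths, R.~Morris and J.~Sahasrabudhe, An exponential improvement for diagonal Ramsey, arXiv:2303.09521.

\bibitem{CGKVV} J.~Cibulka, P.~Gao, M.~Kr\v{c}\'al, T.~Valla and P.~Valtr, On the geometric Ramsey number of outerplanar graphs, \emph{Discrete Comput. Geom.} 53 (2015), 64--79; arXiv:1310.7004.

\bibitem{CFLS} D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

\bibitem{FGLNP} J.~Fox, M.~Gromov, V.~Lafforgue, A.~Naor and J.~Pach, Overlap properties of geometric expanders, \emph{J. Reine Angew. Math.} 671 (2012), 49--83.

\bibitem{Gao} P.~Gao, On the geometric Ramsey numbers of trees, arXiv:1308.5188.

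\bibitem{GL} L.~Gishboliner and X.~Li, Upper bounds for ordered Ramsey numbers of forests and bounded-degree graphs, arXiv:2609.38828.

\bibitem{GMPP} P.~Gritzmann, B.~Mohar, J.~Pach and R.~Pollack, Embedding a planar triangulation with vertices at specified points, \emph{Amer. Math. Monthly} 98 (1991), 165--166.

\bibitem{GNNW} P.~Gupta, N.~Ndiaye, S.~Norin and L.~Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.

\bibitem{KPT} Gy.~K\'arolyi, J.~Pach and G.~T\'oth, Ramsey-type results for geometric graphs, I, \emph{Discrete Comput. Geom.} 18 (1997), 247--255.

\bibitem{KPTV} Gy.~K\'arolyi, J.~Pach, G.~T\'oth and P.~Valtr, Ramsey-type results for geometric graphs, II, \emph{Discrete Comput. Geom.} 20 (1998), 375--388.

\bibitem{PT} J.~Pach and J.~T\"or\H{o}csik, Some geometric applications of Dilworth's theorem, \emph{Discrete Comput. Geom.} 12 (1994), 1--7.

\bibitem{Scheffler} P.~Scheffler, \emph{Die Baumweite von Graphen als ein Ma{\ss} f\"ur die Kompliziertheit algorithmischer Probleme}, PhD thesis, Akademie der Wissenschaften der DDR, Berlin, 1989.

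\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\end{thebibliography}

\end{document}
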